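\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sone}{\mathfrak S_1}
\newcommand{\ac}{{\rm(ac)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Spectral multiplicity of block Toeplitz operators]{Spectral multiplicity of block Toeplitz operators with symbols of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral multiplicity of a self-adjoint Toeplitz operator with a scalar symbol was found by Ismagilov and Rosenblum in the 1960s. We solve this problem for the absolutely continuous spectrum of operators with matrix symbols of bounded variation, and of all self-adjoint sums of products of such operators. No smoothness is assumed, and there may be infinitely many jumps. Once the jumps are filled in by segments, the multiplicity at a point $\lambda$ is half the number of times the eigenvalues of the symbol cross the level $\lambda$. Each crossing carries exactly one scattering channel, and these channels are complete. As a consequence, within this algebra the absolutely continuous part is invariant under all compact perturbations. We also locate the singular spectrum for arbitrary bounded Hermitian symbols.
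\end{abstract}

\maketitle

\section{Introduction}

\subsection{The multiplicity problem}
Let $\mathbb H^2$ be the Hardy space of $\C^N$-valued functions on the circle $\T=\R/2\pi\mathbb Z$, and let $\mathbb P$ be the orthogonal projection onto it. A bounded $N\times N$ matrix function $a$ defines the block Toeplitz operator
\[
T(a)f=\mathbb P(af),\qquad f\in\mathbb H^2 .
\]
It is self-adjoint if $a$ is Hermitian.

For $N=1$ its spectral theory is complete. If $a$ is real and not constant, then $T(a)$ is absolutely continuous \cite{Ros1}, and its multiplicity at $\lambda$ is the number of arcs that make up the set $\{a<\lambda\}$, see \cite{Ism,Ros2,SY1}. Behind these results is the explicit factorization of $a-z$, obtained by taking logarithms.

For $N\ge2$ there is no such formula, and the conclusions change. Eigenvalues of $T(a)$ may appear, and the eigenvalues of the matrices $a(\theta)$ no longer determine the multiplicity (Example~\ref{ex:proj}). The problem is to find the absolutely continuous part of $T(a)$ up to unitary equivalence. To our knowledge it has remained open outside classes of regular symbols, even for piecewise smooth ones. We solve it for all symbols of bounded variation.

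\subsection{Earlier work}
Rational matrix symbols were treated by Rodman \cite{Rod}. Analytic symbols, and compact perturbations of the corresponding operators, were studied by Cojuhari and Sahbani \cite{CS}. If $a$ belongs to the Besov class $B^1_{11}$, then its Hankel operators are trace class \cite{Pel}, and $T(a)$ can be compared with multiplication by $a$ by trace class scattering theory. This comparison is not available for us. A jump makes the Hankel operators non-compact, and even an absolutely continuous symbol can leave them outside all Schatten classes.

For matrix symbols with jumps, the calculus of Gohberg and Krupnik \cite{GK} gives the essential spectrum. It cannot by itself give the spectral type, because it ignores compact perturbations. The trace formulas of Helton--Howe \cite{HH} and Carey--Pincus \cite{CP2} count channels with signs, and so yield lower bounds for the multiplicity.

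The situation for Hankel operators is similar. Their essential spectrum for piecewise continuous symbols was found by Power \cite{Pow}. Their absolutely continuous spectrum was found by Howland \cite{How} and by Pushnitski and Yafaev \cite{PY}, for finitely many jumps and under additional regularity assumptions.

\subsection{Crossings and channels}
Let $\cA$ be the algebra of finite sums of finite products of operators $T(a)$, where the matrix functions $a$ have bounded variation. Take $A=A^*\in\cA$. At every point where one of the functions entering $A$ jumps, cut the circle and insert a copy of $[0,1]$. This gives a new circle $\X$. Extend each function linearly over the inserted intervals, and form the same sum of products as in $A$. The result is a continuous Hermitian matrix function $\Gamma$ on $\X$.

We prove that the multiplicity of the absolutely continuous spectrum of $A$ is
\begin{equation}\label{eq:main}
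m_A(\lambda)=\frac12\sum_{x\in\X}\dim\ker\big(\Gamma(x)-\lambda\big)\qquad\text{for a.e. }\lambda\in\R .
\end{equation}
The formula has a dynamical meaning. Each point where an eigenvalue of $\Gamma$ crosses $\lambda$ downwards carries one channel of the evolution $e^{-itA}$ for $t\to+\infty$. Each upward crossing carries one channel for $t\to-\infty$. There are no other channels.

The algebra $\cA$ contains $T(a)^*T(a)$ for non-Hermitian $a$, and also $H^*H$ for Hankel operators $H$ with symbols of bounded variation. So \eqref{eq:main} determines the absolutely continuous parts of the moduli of these operators as well.

\subsection{The method}
The plan comes from the paper \cite{SY2} of Sobolev and Yafaev on scalar piecewise smooth symbols. They showed that every jump opens a ``thin'' channel, concentrated at one point of the circle, in addition to the ``thick'' channels of the smooth part. They then proved completeness without resolvent estimates, by comparing the number of channels with the multiplicity, which in the scalar case is known in advance.

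We use the same comparison, but the multiplicity is now the unknown. The comparison needs only an upper bound for it, and then yields both completeness and the exact value. There are three steps.

\begin{enumerate}[\rm(i)]
\item We compute the flux of $e^{-itA}$ through a distant cut-off. It is a sum of contributions from the points of $\T$. Each contribution is found from a model operator on the half-line, which is diagonalized by the Mellin transform.

\item Testing the flux against a Hilbert transform in the spectral representation of $A$, we obtain the inequality ``$\le$'' in \eqref{eq:main}. This use of the Hilbert transform goes back to Kato \cite{Kato}. That commutators with cut-offs measure multiplicity is an idea of Voiculescu \cite{Voi}. The trace norm of such a commutator would give too large a bound here, since it also registers the rotation of the eigenvectors of $\Gamma$. An averaging argument removes that part.

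\item Scalar Toeplitz operators with symbols of bounded variation commute with $A$ modulo the trace class. Their limits as $t\to\pm\infty$ assign a point of $\X$ to every channel. Testing the flux against them shows that every crossing is occupied.
\end{enumerate}

\subsection{Related questions}
For arbitrary bounded Hermitian $a$, we show in Theorem~\ref{thm:sing} that the singular spectrum of $T(a)$ lies in an explicit interval. If that interval is empty and $a$ has bounded variation, then \eqref{eq:main} describes $T(a)$ completely. We do not determine the singular spectrum inside the interval, and we make no claim about \eqref{eq:main} for symbols of unbounded variation.

Our channels are defined by asymptotic observables. We do not construct wave operators, as was done in \cite{PY,SY2} under the stronger assumptions made there.

\subsection{Plan of the paper}
Section~2 introduces the circle $\X$ and the crossings, and treats the singular spectrum. Section~3 deals with trace class commutators. The flux is computed in Section~4. In Section~5 we count the channels and prove the main result, Theorem~\ref{thm:main}.

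\subsection{Notation}
Fourier coefficients identify $\mathbb H^2$ with $\ell^2(\mathbb Z_+;\C^N)$, so that $T(a)$ has the block matrix $(\hat a_{n-m})$. Scalar functions are identified with multiples of the unit matrix. The trace class is $\Sone$, and inner products are linear in the first argument.

For a self-adjoint $A$, we write $\mathcal H^\ac$ for the absolutely continuous subspace and $P^\ac$ for the projection onto it. We fix a spectral representation
\[
\mathcal H^\ac\cong\int^\oplus\mathfrak h(\lambda)\,d\lambda,\qquad f\mapsto\tilde f,
\]
and put $m_A(\lambda)=\dim\mathfrak h(\lambda)$. A bounded operator $X$ on $\mathcal H^\ac$ that commutes with $A$ acts by a family of operators $X(\lambda)$ on the fibres.

A M\"obius automorphism $\psi$ of the unit disk defines a unitary operator $U_\psi f=(\psi')^{1/2}f\circ\psi$ on $\mathbb H^2$, and
\begin{equation}\label{eq:mob}
U_\psi T(a)U_\psi^*=T(a\circ\psi).
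\end{equation}

\section{Symbols and spectra}

\subsection{The symbol calculus}
For a function $a$ of bounded variation, put
\begin{equation}\label{eq:symb}
\sigma_{T(a)}(\theta,s)=(1-s)\,a(\theta-0)+s\,a(\theta+0),\qquad \theta\in\T,\ s\in[0,1].
\end{equation}
We use the following theorem of Gohberg and Krupnik \cite{GK}; see also \cite[Chapter~4]{BS}.

\begin{theorem}\label{thm:GK}
Formula \eqref{eq:symb} extends to a $*$-homomorphism $B\mapsto\sigma_B$ from $\cA$ to matrix functions on $\T\times[0,1]$. The distance from $B$ to the compact operators equals $\sup\|\sigma_B(\theta,s)\|$.
\end{theorem}

\subsection{The completed circle}
Fix $A=A^*\in\cA$ and an expression for it in terms of $T(a_1),\dots,T(a_r)$. Let $|da_k|$ be the variation measure of $a_k$, and set
\[
\beta=d\theta+|da_1|+\dots+|da_r|,\qquad L=\beta(\T),\qquad \X=\R/L\mathbb Z .
\]
The map
\[
x(\theta,s)=\beta([0,\theta))+s\,\beta(\{\theta\}),\qquad \theta\in[0,2\pi),\ s\in[0,1],
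\]
is onto $\X$ and sends the measure $\beta\otimes ds$ to the Lebesgue measure $dx$. Each $x$ determines $\theta=\theta(x)$. It also determines $s$ if $\theta$ is an atom of $\beta$. Functions on $\X$ will be regarded as functions of $(\theta,s)$ when convenient.

Call $a$ \emph{admissible} if $da=h\,d\beta$ with a bounded density $h$. The functions $a_k$ are admissible. Let $\cC\subset\cA$ be the algebra generated by the operators $T(c)$ with scalar admissible $c$.

\begin{lemma}\label{lem:lip}
If $da=h\,d\beta$ with $h$ bounded, then $\sigma_{T(a)}$ is a Lipschitz function on $\X$, with derivative $h(\theta(x))$ almost everywhere. The symbols of the operators from $\cC$ are dense in $C(\X)$.
\end{lemma}

\begin{proof}
We have
\[
\sigma_{T(a)}(\theta,s)=a(-0)+\int_{[0,\theta)}da+s\int_{\{\theta\}}da
=a(-0)+\int_0^{x(\theta,s)}h(\theta(x'))\,dx' ,
\]
and the integral of $da$ over $\T$ is zero. This proves the first statement.

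The admissible function $e^{i\theta}$ separates points of $\X$ with different $\theta$. If $\theta_0$ is an atom of $\beta$, then a function $c$ with $dc=\delta_{\theta_0}-d\theta/2\pi$ is admissible, and it separates the points lying over $\theta_0$. The Stone--Weierstrass theorem gives the density.
\end{proof}

Thus $\Gamma=\sigma_A$ is a Lipschitz Hermitian matrix function on $\X$. Its eigenvalues $\mu_1\le\dots\le\mu_N$ are Lipschitz too.

\subsection{Crossings}
Let $\X_0$ be the set, of full measure, on which $\Gamma$ and all the $\mu_j$ are differentiable. Put
\[
\Delta_j^{(\pm)}=\{x\in\X_0:\ \pm\mu_j'(x)<0\},\qquad
\nu_\lambda^{(\pm)}=\sum_{j=1}^N\ \sum_{x\in\Delta_j^{(\pm)},\ \mu_j(x)=\lambda}\delta_x ,
\]
and
\[
n(\lambda)=\sum_{x\in\X}\dim\ker(\Gamma(x)-\lambda).
\]

\begin{lemma}\label{lem:cross}
\begin{enumerate}[\rm(i)]
\item Let $x\in\X_0$, and let $\Pi$ be the projection onto $\ker(\Gamma(x)-\mu_j(x))$. Then $\Pi\,\Gamma'(x)\,\Pi=\mu_j'(x)\,\Pi$.

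\item For bounded Borel functions $c$ and $\phi$,
\begin{equation}\label{eq:area}
\sum_j\int_{\Delta_j^{(\pm)}}c\,\phi(\mu_j)\,|\mu_j'|\,dx=\int_\R\phi(\lambda)\Big(\int_\X c\,d\nu_\lambda^{(\pm)}\Big)d\lambda .
\end{equation}

\item For a.e. $\lambda$, the number $n(\lambda)$ is finite, the measures $\nu^{(+)}_\lambda$ and $\nu^{(-)}_\lambda$ are mutually singular, and each has total mass $n(\lambda)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mu_k(x)=\mu_j(x)$ with $k>j$. Then the non-negative function $\mu_k-\mu_j$ has a minimum at $x$, so $\mu_k'(x)=\mu_j'(x)$. By first order perturbation theory, these derivatives are the eigenvalues of $\Gamma'(x)$ compressed to the range of $\Pi$. This proves (i), and also the mutual singularity in (iii).

Identity \eqref{eq:area} is the area formula for Lipschitz functions \cite[3.2.5]{Fed}. The same formula shows that, for a.e. $\lambda$, each set $\mu_j^{-1}(\lambda)$ is finite and is contained in $\Delta_j^{(+)}\cup\Delta_j^{(-)}$. Upward and downward crossings of $\mu_j$ then alternate around the circle, so they are equal in number.
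\end{proof}

\subsection{The singular spectrum}
The next theorem does not require bounded variation, and is not used in the proof of \eqref{eq:main}. Its proof follows the argument principle of Aronszajn and Donoghue \cite{AD}. Let $\lambda_{\min}(\theta)$ and $\lambda_{\max}(\theta)$ be the extreme eigenvalues of $a(\theta)$.

\begin{theorem}\label{thm:sing}
Let $a$ be any bounded Hermitian matrix function, and put
\[
b_-=\operatorname{ess\,sup}\lambda_{\min},\qquad b_+=\operatorname{ess\,inf}\lambda_{\max}.
\]
Then $T(a)$ has no singular spectrum in $(-\infty,b_-)\cup(b_+,\infty)$. In particular, it is absolutely continuous if $b_->b_+$.
\end{theorem}

\begin{proof}
Let $b<b_-$. Then $a\ge b$ on a set $E$ of normalized measure $|E|>0$. Take a constant unit vector $e\in\mathbb H^2$ and a point $z$ with $\operatorname{Re}z<b$, $\operatorname{Im}z>0$. Put
\[
u=(T(a)-z)^{-1}e,\qquad w(z)=(u,e),\qquad \Phi(\theta)=\big(u(\theta),(a(\theta)-z)u(\theta)\big)_{\C^N}.
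\]
The function $(a-z)u-e$ has only negative Fourier coefficients. Hence $\Phi$ belongs to the Hardy class $H^1$, and its value at the centre of the disk is $w(z)$.

On the circle we have $\operatorname{Im}\Phi=|u|^2\operatorname{Im}z>0$ a.e., and $\operatorname{Re}\Phi>0$ a.e. on $E$. So $\arg\Phi$ is a harmonic function with values in $(0,\pi)$, and its boundary values on $E$ are less than $\pi/2$. By the mean value property,
\[
0<\arg w(z)\le\gamma:=\pi-\pi|E|/2 .
\]

Choose $p>1$ with $p\gamma<\pi$. In the quadrant $\operatorname{Re}z<b$, $\operatorname{Im}z>0$, the function $\cos(p\gamma/2)\,|w|^p$ is majorized by the positive harmonic function $\operatorname{Re}\,(e^{-i\gamma/2}w)^p$. Therefore the functions $w(\cdot+i\varepsilon)$ remain bounded in $L^p_{\rm loc}(-\infty,b)$ as $\varepsilon\to0$. It follows that the spectral measure of $e$ is absolutely continuous on $(-\infty,b)$.

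The symbols $a\circ\psi$ have the same value of $b_-$. By \eqref{eq:mob}, the conclusion therefore holds for all the vectors $U_\psi^*e$. Up to constant factors these are the reproducing kernels of $\mathbb H^2$, which span a dense set. For the interval $(b_+,\infty)$, replace $a$ by $-a$.
\end{proof}

For $N=1$ this is Rosenblum's theorem. The interval $[b_-,b_+]$ has to be excluded. Indeed, for $a=\left(\begin{smallmatrix}0&e^{-i\theta}\\ e^{i\theta}&0\end{smallmatrix}\right)$ it equals $[-1,1]$, and $T(a)$ has the eigenvalues $-1,0,1$.

\section{Trace class commutators}

\subsection{Asymptotic observables}
We need two known theorems. The first is due to Pearson \cite{Pea}: if $A$ is self-adjoint, $X$ is bounded and $[A,X]\in\Sone$, then the limits
\[
X_\pm=\slim_{t\to\pm\infty}e^{itA}Xe^{-itA}P^\ac
\]
exist. They map into $\mathcal H^\ac$ and commute with $A$, and they vanish if $X$ is compact.

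The second is due to Carey and Pincus \cite{CP1}: a self-adjoint operator with purely singular spectrum is the sum of a diagonal operator and an operator of arbitrarily small trace norm.

The following trace formula is also known, cf. \cite{CP2}. We include the short proof.

\begin{lemma}\label{lem:trace}
Let $A=A^*$ and $X$ be bounded, with $[A,X]\in\Sone$. Then, for every continuous function $\phi$,
\begin{equation}\label{eq:trace}
\tr\big(i[A,X]\phi(A)\big)=\frac1{2\pi}\int\phi(\lambda)\,\tr\big(X_+(\lambda)-X_-(\lambda)\big)\,d\lambda .
\end{equation}
In particular, $\tr[A,X]=0$ if $X$ is compact.
\end{lemma}

\begin{proof}
Replacing $X$ by $X\phi(A)$, we may take $\phi=1$. Write
\[
K=i[A,X]=\sum_l(\cdot,u_l)v_l,\qquad \sum_l\|u_l\|\,\|v_l\|<\infty .
\]
Let $f,g\in\mathcal H^\ac$ be such that $\tilde f,\tilde g$ are bounded. By Plancherel's theorem,
\[
\big((X_+-X_-)f,g\big)=\int_\R(Ke^{-itA}f,e^{-itA}g)\,dt
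=2\pi\sum_l\int(\tilde f,\tilde u_l)(\tilde v_l,\tilde g)\,d\lambda ,
\]
where $\tilde u_l,\tilde v_l$ represent the absolutely continuous components of $u_l,v_l$. Hence
\[
X_+(\lambda)-X_-(\lambda)=2\pi\sum_l(\cdot,\tilde u_l(\lambda))\,\tilde v_l(\lambda),
\]
and the right side of \eqref{eq:trace} equals $\tr(KP^\ac)$.

It remains to check that $\tr[A_s,X_s]=0$, where $A_s$ and $X_s$ are the compressions to the singular subspace. Write $A_s=A_d+K_\varepsilon$ with $A_d$ diagonal and $\|K_\varepsilon\|_1<\varepsilon$. The trace class operator $[A_d,X_s]$ has zero diagonal in an eigenbasis of $A_d$. So $|\tr[A_s,X_s]|\le2\varepsilon\|X\|$ for every $\varepsilon>0$.
\end{proof}

\subsection{Commutators of Toeplitz operators}
The next lemma holds although the Hankel operators of $a$ and $c$ need not be compact.

\begin{lemma}\label{lem:comm}
If $a$ and $c$ are scalar functions of bounded variation, then
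\[
[T(a),T(c)]\in\Sone .
\]
Consequently $[A,C]\in\Sone$ for all $A\in\cA$ and $C\in\cC$.
\end{lemma}

\begin{proof}
Divide $\T$ into three arcs, and let $P_1,P_2,P_3$ be the Toeplitz operators of their indicators. Since $P_1+P_2+P_3=I$, we have
\[
K:=[P_1,P_2]=[P_2,P_3]=[P_3,P_1].
\]
Choose smooth functions $\chi_1,\chi_2,\chi_3$ with sum $1$, such that $\chi_k$ vanishes on the $k$-th arc. Hankel operators with smooth symbols are trace class. Therefore $T(\chi_k)P_k\in\Sone$, and $T(\chi_k)$ commutes with every $P_l$ modulo $\Sone$. Writing $K$ as a commutator that involves $P_k$, we get $T(\chi_k)K\in\Sone$. Summation over $k$ gives $K\in\Sone$.

Any two triples of points of $\T$ with the same cyclic order are related by a M\"obius map. By \eqref{eq:mob}, the number $\kappa=\|K\|_1$ does not depend on the arcs.

Now let $T_\alpha$ be the Toeplitz operator of the indicator of $(\alpha,2\pi)$, where $0\le\alpha<2\pi$. If $0<\alpha<\alpha'$, then $[T_\alpha,T_{\alpha'}]=[P_2+P_3,P_3]=K$ for the division by the points $0,\alpha,\alpha'$. Since also $T_0=I$, we have $\|[T_\alpha,T_{\alpha'}]\|_1\le\kappa$ in all cases. In the weak sense, $T(a)=a(-0)I+\int T_\alpha\,da(\alpha)$, and likewise for $c$. Hence
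\[
\|[T(a),T(c)]\|_1\le\kappa\int|da|\int|dc| .
\]
For a matrix function $a$, apply this to each entry. The last statement then follows from the Leibniz rule.
\end{proof}

\section{A model operator. The flux}

\subsection{The model of a jump}
Let $D=i\,d/dy$ in $L^2(\R)$. Let $P$ be the compression to $L^2(\R_+)$ of the spectral projection of $D$ for $(0,\infty)$. Put
\[
(V_\rho f)(y)=\rho^{1/2}f(\rho y),\qquad g(y)=(1+y)^{-1}.
\]
The unitary Mellin transform
\[
f\mapsto(2\pi)^{-1/2}\int_0^\infty y^{-1/2-ik}f(y)\,dy
\]
turns $V_\rho$ into multiplication by $\rho^{ik}$, and $P$ into multiplication by
\[
s(k)=\tfrac12(1-\tanh\pi k).
\]
It sends $g$ to $\sqrt{\pi/2}/\cosh\pi k=|s'(k)|^{1/2}$.

Changing the variable from $k$ to $s$, we identify $L^2(\R_+)$ with $L^2(0,1)$ in such a way that

\begin{enumerate}[\rm(a)]
\item $P$ is multiplication by $s$;
\item $g$ is the constant function $1$;
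\item the operators $V_\rho$, $\rho>0$, generate the von Neumann algebra of multiplications by bounded functions of $s$.
\end{enumerate}

To see this model inside $\cA$, we use the rescaling familiar from the theory of limit operators. For $R>0$ and $\theta\in\T$, define an isometry $J_{R,\theta}:\mathbb H^2\to L^2(\R_+;\C^N)$ by
\[
(J_{R,\theta}u)(y)=R^{1/2}e^{in\theta}u_n,\qquad n/R\le y<(n+1)/R .
\]
Note that
\begin{equation}\label{eq:dil}
J_{\rho R,\theta}=V_\rho J_{R,\theta}.
\end{equation}

\begin{lemma}\label{lem:local}
Fix $\theta$, and let $R\to\infty$. Then $J_{R,\theta}BJ_{R,\theta}^*\to\sigma_B(\theta,P)$ strongly for every $B\in\cA$. For compact $B$ the strong limit is zero.
\end{lemma}

\begin{proof}
Write $J=J_{R,\theta}$. The projections $JJ^*$ average over intervals of length $1/R$. They tend to $I$ strongly, while $J^*\to0$ weakly. The latter fact settles the compact case.

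The formula for $J$ also defines an isometry from $\ell^2(\mathbb Z;\C^N)$ to $L^2(\R;\C^N)$. It intertwines the two projections onto the positive half-lines, and it intertwines the shift with $e^{i(\theta+D/R)}$. Hence $JT(a)=W_RJ$, where $W_R$ is the compression of $a(\theta+D/R)$ to $L^2(\R_+;\C^N)$. By dominated convergence,
\[
W_R\to a(\theta-0)(I-P)+a(\theta+0)P=\sigma_{T(a)}(\theta,P)
\]
strongly. This proves the lemma for $B=T(a)$. The general case follows because $B\mapsto JBJ^*$ is multiplicative.
\end{proof}

\subsection{The cut-off}
For $R\ge1$, let $Q_R$ be multiplication by $R/(n+R)$ in $\ell^2(\mathbb Z_+;\C^N)$. These operators are compact and tend to $I$ strongly. Define $G_{R,\theta}:\C^N\to\mathbb H^2$ by
\[
(G_{R,\theta}e)_n=\frac{R^{1/2}e^{-in\theta}}{n+R}\,e .
\]
Then $\|G_{R,\theta}\|^2\le2$. Moreover,
\begin{equation}\label{eq:g}
J_{R,\theta}G_{R,\theta}\,e=g_R\,e,
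\end{equation}
where $g_R(y)=(1+\lfloor Ry\rfloor/R)^{-1}$ tends to $g$ in $L^2(\R_+)$.

\begin{lemma}\label{lem:cut}
If $da=h\,d\beta$, then
\[
i[T(a),Q_R]=\frac1{2\pi}\int_\T G_{R,\theta}\,h(\theta)\,G_{R,\theta}^*\,d\beta(\theta)\in\Sone .
\]
\end{lemma}

\begin{proof}
The $(n,m)$ entry of the left side is
\[
i(n-m)\,\hat a_{n-m}\,\frac{R}{(n+R)(m+R)},
\]
and $ik\hat a_k=(2\pi)^{-1}\int e^{-ik\theta}\,da(\theta)$. So the entries of the two sides agree. The integral converges in the trace norm.
\end{proof}

\subsection{The flux formula}
The following theorem supplies both of the bounds needed for \eqref{eq:main}.

\begin{theorem}\label{thm:flux}
Let $A=A^*\in\cA$, and let $Y$ be a bounded operator with $[A,Y]\in\Sone$. Then, for every continuous function $\phi$,
\begin{equation}\label{eq:flux1}
\big|\tr\big(i[A,Y]\phi(A)\big)\big|\le\frac{\|Y\|}{2\pi}\sum_{j=1}^N\int_\X|\phi(\mu_j)\,\mu_j'|\,dx .
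\end{equation}
For $C\in\cC$ we have the equality
\begin{equation}\label{eq:flux2}
\tr\big(i[A,C]\phi(A)\big)=-\frac1{2\pi}\sum_{j=1}^N\int_\X\sigma_C\,\phi(\mu_j)\,\mu_j'\,dx .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\phi$ is a polynomial. Put $X=Y\phi(A)$.

\emph{Step 1. Passing to the cut-off.} By the Leibniz rule and Lemma~\ref{lem:lip}, there are finitely many $A_l',A_l''\in\cA$ and admissible functions $a_l$, with $da_l=h_l\,d\beta$, such that
\begin{equation}\label{eq:leib}
[A,Q_R]=\sum_lA_l'\,[T(a_l),Q_R]\,A_l'',\qquad
\Gamma'=\sum_l\sigma_{A_l'}\,h_l\,\sigma_{A_l''}\quad\text{a.e.}
\end{equation}
In particular $[A,Q_R]\in\Sone$. The operator $Q_RX$ is compact, so $\tr[A,Q_RX]=0$ by Lemma~\ref{lem:trace}. Therefore
\begin{equation}\label{eq:step1}
\tr\big(i[A,X]\big)=\lim_{R\to\infty}\tr\big(Q_R\,i[A,X]\big)=-\lim_{R\to\infty}\tr\big(i[A,Q_R]X\big).
\end{equation}

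\emph{Step 2. Rescaling.} Let
\[
\mathcal K=\int_\T^\oplus L^2(\R_+;\C^N)\,d\beta(\theta)=L^2\big(\T\times(0,1),\beta\otimes ds;\C^N\big).
\]
For a bounded operator $B$ on $\mathbb H^2$, put
\[
\pi_R(B)=\int_\T^\oplus J_{R,\theta}BJ_{R,\theta}^*\,d\beta(\theta).
\]
The map $\pi_R$ is a $*$-homomorphism. By Lemma~\ref{lem:local}, property (a) and dominated convergence, $\pi_R(B)$ tends strongly to multiplication by $\sigma_B$ if $B\in\cA$, and to zero if $B$ is compact.

Let $e_1,\dots,e_N$ be the standard basis of $\C^N$. From \eqref{eq:leib}, Lemma~\ref{lem:cut} and \eqref{eq:g}, we obtain
\begin{align*}
2\pi\tr\big(i[A,Q_R]X\big)
&=\sum_{l,k}\int_\T\big(XA_l'G_{R,\theta}e_k,\ A_l''^*G_{R,\theta}h_l^*e_k\big)\,d\beta\\
&=\sum_{l,k}\big(\pi_R(Y)\,\pi_R(\phi(A)A_l')\,g_Re_k,\ \pi_R(A_l''^*)\,g_Rh_l^*e_k\big)_{\mathcal K}.
\end{align*}
By property (b), $g_R\to1$ in $L^2(0,1)$. Hence, as $R\to\infty$,
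\begin{equation}\label{eq:step2}
2\pi\tr\big(i[A,Q_R]X\big)=\sum_{l,k}\big(\pi_R(Y)\,\phi(\Gamma)\,\sigma_{A_l'}e_k,\ \sigma_{A_l''}^*h_l^*e_k\big)_{\mathcal K}+o(1).
\end{equation}

\emph{Step 3. Averaging over scales.} Let $\overline Y$ be a weak limit, along a sequence $M\to\infty$, of the operators
\[
Y_M=\frac1{\ln M}\int_1^M\pi_R(Y)\,\frac{dR}R .
\]
Clearly $\|\overline Y\|\le\|Y\|$, and $\overline Y$ commutes with scalar functions of $\theta$. By \eqref{eq:dil},
\[
\|V_\rho Y_MV_\rho^*-Y_M\|\le2\|Y\|\,|\ln\rho|/\ln M .
\]
So $\overline Y$ commutes with all the $V_\rho$, and by property (c) it commutes with scalar functions of $s$. Consequently $\overline Y$ is multiplication by a bounded matrix function $\overline Y(\theta,s)$.

Next, $[\pi_R(A),\pi_R(Y)]=\pi_R([A,Y])$ tends to zero strongly, while $\pi_R(A)\to\Gamma$ strongly. It follows that $\overline Y(\theta,s)$ commutes with $\Gamma$ almost everywhere.

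Now average \eqref{eq:step2} over $R$ in the same way. Using \eqref{eq:step1} and the second formula in \eqref{eq:leib}, we find
\[
\tr\big(i[A,X]\big)=-\frac1{2\pi}\int_\T\int_0^1\tr\big(\Gamma'\,\overline Y\phi(\Gamma)\big)\,ds\,d\beta .
\]
Since $\overline Y$ commutes with the eigenprojections $\Pi$ of $\Gamma$, Lemma~\ref{lem:cross}(i) shows that the integrand is
\[
\sum_\Pi\phi(\mu)\,\mu'\,\tr(\Pi\overline Y),
\]
where $\mu$ is the eigenvalue belonging to $\Pi$. Its modulus does not exceed $\|Y\|\sum_j|\phi(\mu_j)\mu_j'|$, which gives \eqref{eq:flux1}.

An operator $Y=C\in\cC$ satisfies the hypothesis by Lemma~\ref{lem:comm}. In this case $\overline Y=\sigma_C$ is a scalar function, and we obtain \eqref{eq:flux2}.
\end{proof}

\section{Counting channels. The main result}

Throughout this section, $A=A^*\in\cA$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For a.e. $\lambda$ we have $m_A(\lambda)\le n(\lambda)/2$. In particular, $m_A(\lambda)$ is finite a.e.
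\end{lemma}

\begin{proof}
Let $\Sigma_l=\{\lambda:m_A(\lambda)\ge l\}$. The absolutely continuous part of $A$ is multiplication by $\lambda$ in $\bigoplus_{l\ge1}L^2(\Sigma_l)$.

Fix $k$. On each of the first $k$ summands, let $Y$ be the compression of the Hilbert transform, with kernel $(\pi i)^{-1}(\lambda-\lambda')^{-1}$. On the orthogonal complement of these summands, let $Y=0$. Then $\|Y\|\le1$. On each of the first $k$ summands, $i[A,Y]$ is the rank one operator with constant kernel $1/\pi$.

For continuous $\phi\ge0$, estimate \eqref{eq:flux1} and Lemma~\ref{lem:cross} now give
\[
\frac1\pi\int\phi(\lambda)\min\{m_A(\lambda),k\}\,d\lambda=\tr\big(i[A,Y]\phi(A)\big)\le\frac1{2\pi}\int\phi(\lambda)\,n(\lambda)\,d\lambda .
\]
Since $\phi$ and $k$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Existence of the channels}
By Lemma~\ref{lem:comm}, the limits $C_\pm$ exist for all $C\in\cC$. As the convergence is strong, the maps $C\mapsto C_\pm$ are unital $*$-homomorphisms from $\cC$ to the operators on $\mathcal H^\ac$. They vanish on compact operators, so $\|C_\pm\|\le\sup|\sigma_C|$ by Theorem~\ref{thm:GK}.

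By Lemma~\ref{lem:lip}, we thus obtain two representations $r_\pm$ of $C(\X)$ on $\mathcal H^\ac$. They commute with $A$ and satisfy
\[
r_\pm(\sigma_C)=C_\pm .
\]
They decompose into representations $r_\pm(\lambda)$ on the fibres $\mathfrak h(\lambda)$, which have finite dimension by Lemma~\ref{lem:upper}. Each $r_\pm(\lambda)$ is a direct sum of $m_A(\lambda)$ evaluations at points of $\X$.

We call these points, counted with multiplicity, the \emph{channels} at energy $\lambda$ for $t\to\pm\infty$. Let $\tau^{(\pm)}_\lambda$ be their counting measure. Then
\begin{equation}\label{eq:tau}
\tr C_\pm(\lambda)=\int_\X\sigma_C\,d\tau^{(\pm)}_\lambda,\qquad \tau^{(\pm)}_\lambda(\X)=m_A(\lambda).
\end{equation}

\begin{lemma}\label{lem:lower}
For a.e. $\lambda$ and both signs, $\tau^{(\pm)}_\lambda\ge\nu^{(\pm)}_\lambda$.
\end{lemma}

\begin{proof}
Compare \eqref{eq:trace} with \eqref{eq:flux2}. In view of \eqref{eq:tau} and \eqref{eq:area}, we get
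\[
\int_\X\sigma_C\,d\big(\tau^{(+)}_\lambda-\tau^{(-)}_\lambda\big)=\int_\X\sigma_C\,d\big(\nu^{(+)}_\lambda-\nu^{(-)}_\lambda\big)
\]
for every $C\in\cC$ and a.e. $\lambda$. Let $C$ run through a countable family whose symbols are dense in $C(\X)$. We conclude that
\[
\tau^{(+)}_\lambda-\tau^{(-)}_\lambda=\nu^{(+)}_\lambda-\nu^{(-)}_\lambda\qquad\text{for a.e. }\lambda .
\]
All four measures are non-negative, and the two on the right are mutually singular. The claim is therefore the minimality property of the Jordan decomposition.
\end{proof}

\subsection{Completeness}
Put
\[
\mathcal K^{(\pm)}=\bigoplus_{j=1}^NL^2\big(\Delta_j^{(\pm)},dx\big).
\]
Let $\boldsymbol\mu$ be the operator on $\mathcal K^{(\pm)}$ that multiplies the $j$-th component by $\mu_j$. A scalar function on $\X$ acts on $\mathcal K^{(\pm)}$ by multiplying every component.

\begin{theorem}\label{thm:main}
Let $A$ be a self-adjoint finite sum of finite products of block Toeplitz operators with symbols of bounded variation. Let $\Gamma$ be its symbol on the completed circle $\X$. Then the following statements hold.
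\begin{enumerate}[\rm(i)]
\item The multiplicity of the absolutely continuous spectrum of $A$ is given by \eqref{eq:main}.

\item The channels are exactly the crossings: $\tau^{(\pm)}_\lambda=\nu^{(\pm)}_\lambda$ for a.e. $\lambda$.

\item For both signs there is a unitary operator $F_\pm:\mathcal H^\ac\to\mathcal K^{(\pm)}$ such that $F_\pm A=\boldsymbol\mu F_\pm$ and
\begin{equation}\label{eq:asym}
\lim_{t\to\pm\infty}\big\|Ce^{-itA}f-e^{-itA}F_\pm^*\,\sigma_C\,F_\pm f\big\|=0
\end{equation}
for all $f\in\mathcal H^\ac$ and $C\in\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cross}, \ref{lem:lower} and \ref{lem:upper}, for a.e. $\lambda$,
\[
n(\lambda)/2=\nu^{(\pm)}_\lambda(\X)\le\tau^{(\pm)}_\lambda(\X)=m_A(\lambda)\le n(\lambda)/2<\infty .
\]
So equality holds throughout, which proves (i). The non-negative measure $\tau^{(\pm)}_\lambda-\nu^{(\pm)}_\lambda$ has mass zero, which proves (ii).

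The operator $A$ and the representation $r_\pm$ have a joint spectral measure on $\R\times\X$. Its type is that of $d\lambda\,\tau^{(\pm)}_\lambda(dx)$, and its multiplicity function is $\tau^{(\pm)}_\lambda(\{x\})$. By \eqref{eq:area}, the operator $\boldsymbol\mu$ and the multiplications by $C(\X)$ on $\mathcal K^{(\pm)}$ have the same description with $\nu^{(\pm)}_\lambda$ in place of $\tau^{(\pm)}_\lambda$.

By (ii) and the Hahn--Hellinger theorem, there is a unitary operator $F_\pm$ such that $F_\pm A=\boldsymbol\mu F_\pm$ and $F_\pm C_\pm=\sigma_CF_\pm$. Relation \eqref{eq:asym} is then the definition of $C_\pm$.
\end{proof}

\begin{corollary}\label{cor:compact}
If two self-adjoint operators from $\cA$ differ by a compact operator, then their absolutely continuous parts are unitarily equivalent.
\end{corollary}

\begin{proof}
Use one measure $\beta$ for both operators. By Theorem~\ref{thm:GK} they have the same symbol, so \eqref{eq:main} gives the same multiplicity.
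\end{proof}

This does not follow from the Kato--Rosenblum theorem. Let $a$ be a real function, smooth away from $\theta=0$, which equals $0$ for small $\theta<0$ and $1/\ln\ln(1/\theta)$ for small $\theta>0$. It is absolutely continuous, so $T(a^2)-T(a)^2$ is compact. But $a$ belongs to none of the Besov classes $B^{1/p}_{pp}$. By Peller's criterion \cite[Chapter~6]{Pel}, this operator therefore lies in no Schatten class.

\subsection{Thick and thin channels}
Take $C=T(c)$ in \eqref{eq:asym}, with $c$ a trigonometric polynomial. We obtain
\[
\lim_{t\to\pm\infty}\frac1{2\pi}\int_\T c(\theta)\,\big|(e^{-itA}f)(\theta)\big|^2d\theta
=\sum_j\int_{\Delta_j^{(\pm)}}c(\theta(x))\,\big|(F_\pm f)_j(x)\big|^2dx .
\]
Thus the distribution of $e^{-itA}f$ on the circle converges weakly, and its limit is absolutely continuous with respect to $\beta$.

The Lebesgue decomposition of $\beta$ splits $\X$ into three parts. Through $F_\pm$, it splits $\mathcal H^\ac$ into three invariant subspaces.

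Over the absolutely continuous part of $\beta$, the limit distribution has a density. These channels are \emph{thick} in the terminology of \cite{SY2}. Over the atoms of $\beta$, the state concentrates at the jumps, whatever its energy. These channels are \emph{thin}. Over the singular continuous part of $\beta$ there are channels of a third kind, whose limit distribution is singular continuous. They occur, for instance, when a symbol increases like the Cantor function on an arc.

As in \cite{SY2}, the splitting may depend on the sign of $t$.

\subsection{Examples}
For $N=1$ and $A=T(a)$, formula \eqref{eq:main} is the formula of Ismagilov and Rosenblum, which was not used in the proof. We end with three cases that the scalar theory does not cover.

\begin{example}\label{ex:proj}
Let $a(\theta)$ be a family of rank one orthogonal projections in $\C^2$, of bounded variation. Put $\varkappa_\theta=a(\theta+0)-a(\theta-0)$. Outside the inserted intervals, the eigenvalues of $\Gamma$ are $0$ and $1$. On the interval inserted at $\theta$, they are the roots of
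\[
\mu(1-\mu)=s(1-s)\|\varkappa_\theta\|^2 .
\]
Hence, for a.e. $\lambda\in(0,1)$,
\[
m_{T(a)}(\lambda)=\#\big\{\theta:\ \|\varkappa_\theta\|>2\sqrt{\lambda(1-\lambda)}\big\}.
\]
The multiplicity thus depends on the directions of the eigenvectors, although the eigenvalues of $a(\theta)$ are constant. Each jump counted here carries one incoming and one outgoing channel, so the two cancel in any signed count of the channels at $\theta$. This cannot happen for $T(a)$ with a scalar symbol.
\end{example}

\begin{example}
Let $a$ be a complex scalar function of bounded variation. Fill in its jumps by segments, so that it becomes a closed curve. The symbol of $T(a)^*T(a)$ is the squared modulus of the parametrization of this curve.

So, for a.e. $r>0$, the multiplicity of the absolutely continuous spectrum of $|T(a)|$ at $r$ is half the number of times the curve meets the circle $|z|=r$. If $a$ is continuous and $|a|$ is not constant, then the absolutely continuous part of $|T(a)|$ is unitarily equivalent to $T(|a|)$.
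\end{example}

\begin{example}
Let $Hf=(I-\mathbb P)(af)$, $f\in\mathbb H^2$, be the Hankel operator with a matrix symbol $a$ of bounded variation. Then
\[
H^*H=T(a^*a)-T(a^*)T(a)\in\cA .
\]
The symbol of this operator is $s(1-s)\varkappa_\theta^*\varkappa_\theta$, where $\varkappa_\theta=a(\theta+0)-a(\theta-0)$.

Therefore the absolutely continuous part of $|H|$ is unitarily equivalent to multiplication by the independent variable in
\[
\bigoplus_{\theta}\ \bigoplus_{l=1}^N L^2\big(0,\ s_l(\varkappa_\theta)/2\big).
\]
Here $s_l(\varkappa_\theta)$ are the singular values of $\varkappa_\theta$, and $\theta$ runs over all the jumps of $a$. The set of jumps may be dense in $\T$.
\end{example}

\end{document}
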